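\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\osmall}{\mathrm{o}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Large-time asymptotics without steepest descent]{The modified Camassa--Holm equation on a nonzero background: large-time asymptotics without steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

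\begin{abstract}
We consider solutions of the modified Camassa--Holm equation
\[
m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m\coloneqq u-u_{xx},
\]
which tend to $1$ as $x\to\pm\infty$. Boutet de Monvel, Karpenko, and Shepelsky showed that, in the absence of solitons, $u-1$ behaves for large $t$ like one modulated wave of size $t^{-1/2}$ when $1<\frac xt<3$, and like a sum of two such waves when $\frac34<\frac xt<1$. We give a short proof of this result, error estimates included, which treats both sectors at once. The matrix Riemann--Hilbert problem is replaced by a scalar boundary relation, whose solution is compared with an explicit ansatz by means of an energy identity. No contour is deformed and no integral equation is solved.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

The subject of this paper is the behavior as $t\to+\infty$ of the solution of the Cauchy problem for the modified Camassa--Holm (mCH) equation
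\begin{subequations}\label{mCH}
\begin{alignat}{2}
&m_t+\left((u^2-u_x^2)m\right)_x=0,\quad m\coloneqq u-u_{xx},&\qquad&x\in\R,\ t>0,\\
&u(x,0)=u_0(x),&&x\in\R,
\end{alignat}
\end{subequations}
with the boundary conditions $u(x,t)\to1$ as $x\to\pm\infty$.

This integrable equation goes back to Fokas \cite{F95} and to Olver and Rosenau \cite{OR96}. Starting from the Lax pair of Qiao \cite{Q06}, Boutet de Monvel, Karpenko, and Shepelsky \cite{BKS1} expressed the solution of \eqref{mCH} through a $2\times2$ Riemann--Hilbert (RH) problem with two singular points on the contour. In \cite{BKS2} they obtained from it the solitonless asymptotics in the sectors $1<\frac xt<3$ and $\frac34<\frac xt<1$. Their proof first transforms the singular problem, in two steps, into a regular one. It then applies the nonlinear steepest descent method of Deift and Zhou \cite{DZ93}: lenses are opened, parametrices are inserted at four or eight stationary points, and the remainder is controlled by a singular integral equation, for which the estimates are taken from Lenells \cite{L17}.

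Later work follows the same scheme. Karpenko \cite{K22} treated solitons. Yang, Tian, and Li \cite{YTL22} used the $\bar\partial$ version of the method, which adds an integral equation in the plane, to include solitons and data in weighted Sobolev spaces. Karpenko, Shepelsky, and Teschl \cite{KST26} applied steepest descent to a two-component system on a step-like background. These extensions are not considered here.

Our purpose is to prove the theorems of \cite{BKS2} by simpler means. We use three observations.
\begin{enumerate}[(i)]
\item Suitable combinations $f,g$ of the entries of the RH solution are free of singularities and satisfy a single relation $g=\bar f+\rho f$ on the real line. The solution $u$ is the mean of two values of the product $fg$.
\item An energy identity bounds the distance from $(f,g)$ to any pair that satisfies the same relation and is nearly analytic. This remains true in the generic case, where $|\rho|$ reaches $1$.
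\item Such a pair can be written down by adding one explicit term for each stationary point. That it is nearly analytic follows from Taylor's formula and integration by parts, as in the linear method of stationary phase.
\end{enumerate}

Several ingredients are borrowed. The relation in (i) is the scattering relation for a Schr\"odinger operator, and its appearance reflects the Miura-type link between the mCH and Camassa--Holm equations \cite{K16}. A rational factor is also used in \cite{BKS2} to cancel the singularities. The positivity behind (ii) is the classical reason for the unique solvability of the Marchenko equation \cite{DT79}; see \cite{VY02,GR15} for its Hardy space form. The function $\delta$ and the parabolic cylinder model in (iii) are those of Its \cite{I81} and of \cite{DZ93}, and our function $w$ is a scalar form of the unknown of Beals and Coifman \cite{BC84}. The idea of estimating Hardy projections of oscillating functions on the real line is due to Varzugin \cite{V96} and Do \cite{D11}. The argument of \cite{D11} requires $|\rho|<1$ and proceeds through a chain of auxiliary RH problems; here that chain is replaced by one application of (ii).

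Section \ref{sec:2} recalls the RH representation of \cite{BKS1} and establishes (i) and (ii). Section \ref{sec:3} carries out (iii) and arrives at the asymptotic formulas (Theorems \ref{th1} and \ref{th2}). Apart from that representation, which involves no large-time analysis, we rely only on textbook facts about Hardy spaces and parabolic cylinder functions.

\begin{notations*}
We write $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $v^*(k)=\overline{v(\bar k)}$, and $v^\sharp(k)=\overline{v(-\bar k)}$. The norm of $L^2(\R)$ is $\|\cdot\|$, the Sobolev spaces are $W^{n,2}$, and $c,C$ are positive constants. Functions in the Hardy spaces $H^2$, $H^\infty$ of the upper half-plane $\CC_+$ are identified with their boundary values. We recall from \cite{G07} that the product of two $H^2$ functions has integral zero, and that the quotient of an $H^\infty$ function by an outer function is in $H^2$ as soon as its boundary values are in $L^2$ (Smirnov's theorem).
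\end{notations*}

\section{Reduction to a scalar problem}\label{sec:2}

We work in the setting of \cite{BKS1,BKS2}: the solution exists for all $t\geq0$, approaches $1$ rapidly as $x\to\pm\infty$, and has $m>0$. Write $u(x,t)=1+\tilde u(x-t,t)$. For each $t$, the map
\[
x\mapsto y=x-\int_x^{+\infty}(\tilde u-\tilde u_{xx})(x',t)\,\dd x'
\]
is an increasing bijection of $\R$, and we set $\hat u(y,t)\coloneqq\tilde u(x,t)$. Let
\[
\xi\coloneqq\frac yt,\qquad k=k(\mu)\coloneqq\frac14\Bigl(\mu-\frac1\mu\Bigr),\qquad\theta(k)\coloneqq k\xi-\frac{2k}{1+4k^2}.
\]
In the solitonless case, the results of \cite[Sections 2 and 3]{BKS1} that we need are the following.
\begin{enumerate}[(a)]
\item The initial data determine a reflection coefficient $r(\mu)=\overline{r(1/\mu)}=-\overline{r(-\mu)}$, $\mu\in\R$. One has $1-|r|^2=|a|^{-2}$, where $a(\mu)$ is continuous except for at most simple poles at $\pm1$, and $a(0)=a(\infty)=1$. Either $r(1)=-1$ (the generic case) or $|r(1)|<1$.
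\item For each $(y,t)$ there is a $2\times2$ matrix $M(\mu)$, analytic off $\R$, continuous up to $\R\setminus\{\pm1\}$ from both sides, and tending to $I$ at infinity, with the following properties.
\begin{enumerate}[\textbullet]
\item Its upper and lower boundary values are related by
\begin{equation}\label{jump}
M_-=M_+\begin{pmatrix}1&-r\eul^{-2\ii t\theta}\\ \bar r\eul^{2\ii t\theta}&1-|r|^2\end{pmatrix}.
\end{equation}
\item It has the symmetries
\begin{equation}\label{sym}
M(\bar\mu)=\sigma_1\overline{M(\mu)}\sigma_1,\qquad M(-1/\mu)=\sigma_3M(\mu)\sigma_3.
\end{equation}
\item As $\mu\to\pm1$ in $\CC_+$,
\begin{equation}\label{sing}
M(\mu)=\frac{N_\pm}{\mu\mp1}+\ord(1),\qquad\text{where }\begin{pmatrix}1&\mp1\end{pmatrix}N_\pm=0.
\end{equation}
\end{enumerate}
\item As $\mu\to\ii$,
\[
M(\mu)=\begin{pmatrix}a_1&0\\0&a_1^{-1}\end{pmatrix}+\begin{pmatrix}0&a_2\\a_3&0\end{pmatrix}(\mu-\ii)+\ord((\mu-\ii)^2),
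\]
and the solution is given by $\hat u=-a_1a_2-a_3/a_1$, $x=y+2\ln a_1$.
\end{enumerate}

For real $k$ let $\mu(k)\coloneqq2k+\sqrt{1+4k^2}$ be the positive preimage of $k$, and put
\[
R(k)\coloneqq\overline{r(\mu(k))},\qquad\tau\coloneqq\sqrt{1-|R|^2}.
\]
By (a),
\begin{equation}\label{tau}
R^\sharp=R,\qquad\frac{c|k|}{1+|k|}\leq\tau(k)\leq1.
\end{equation}

In \cite{BKS2} the reflection coefficient is taken to be analytic near the real $k$-axis, with a reference to \cite{L17} for coefficients that are only sufficiently smooth and decaying. Our standing assumption is
\begin{equation}\label{reg}
R\in W^{11,2}(\R).
\end{equation}
It holds if $R$ is a Schwartz function and, by Cauchy's inequalities, if $R$ is analytic and square integrable in a strip around $\R$. We assume no smallness, and both alternatives in (a) are allowed.

The reduction uses the Blaschke factor $z\coloneqq\frac{1+\ii\mu}{\mu+\ii}$. At $\mu=\mu(k)$ it takes the value $z(k)=\frac{1+2\ii k}{\sqrt{1+4k^2}}$.

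\begin{proposition}\label{p:scalar}
For $\mu\in\CC_+$ define
\[
f_\pm\coloneqq M_{22}-z^{\pm1}M_{12},\qquad g_\pm\coloneqq M_{11}-z^{\mp1}M_{21}.
\]
These are functions of $k\in\CC_+$, and as such they belong to $1+H^2$ and satisfy
\begin{equation}\label{scalar}
g_\pm=\overline{f_\pm}+\rho_\pm f_\pm\quad\text{on }\R,\qquad\rho_\pm\coloneqq z^{\mp1}R\,\eul^{2\ii t\theta}.
\end{equation}
Moreover,
\begin{equation}\label{rec}
1+\hat u=\tfrac12(f_+g_++f_-g_-)(\ii/2),\qquad x=y+2\ln g_-(\ii/2).
\end{equation}
\end{proposition}

\begin{proof}
The four functions have no pole at $\mu=\ii$, since $M(\ii)$ is diagonal. They are bounded near $\mu=\pm1$ by \eqref{sing}, since $z=\pm1$ there, and they tend to $1$ at infinity. The map $\mu\mapsto-1/\mu$ changes the sign of $z$, so by \eqref{sym} it leaves them invariant. As $k(\mu)$ maps $\CC_+$ onto $\CC_+$ and identifies precisely $\mu$ with $-1/\mu$, they are bounded analytic functions of $k$.

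By \eqref{sym}, the first column of \eqref{jump} reads, in terms of upper boundary values,
\[
\overline{M_{22}}=M_{11}+\bar r\eul^{2\ii t\theta}M_{12},\qquad\overline{M_{12}}=M_{21}+\bar r\eul^{2\ii t\theta}M_{22}.
\]
Since $\bar z=z^{-1}$ on $\R$, subtracting $z^{\mp1}$ times the second equation from the first gives \eqref{scalar}.

Next, write $\rho_\pm f_\pm\in L^2$ as $v_1-\bar v_2$ with $v_1,v_2\in H^2$. Then $g_\pm-v_1$ and $\overline{f_\pm-v_2}$ are Poisson integrals of the same function. One is analytic and the other antianalytic, so both are constant, and $k\to\ii\infty$ shows that the constant is $1$.

Finally, $z=\frac12(\mu-\ii)+\ord((\mu-\ii)^2)$. Hence at $k=\ii/2$ we have $f_+=a_1^{-1}$, $g_+=a_1-2a_3$, $f_-=a_1^{-1}-2a_2$, $g_-=a_1$, and \eqref{rec} follows from (c).
\end{proof}

From now on $(f,g,\rho)$ stands for either of the two triples. Note that $\rho^\sharp=\rho$, $|\rho|=|R|$, and $\rho(0)=r(1)$. The next estimate takes the place of the small-norm theory of RH problems.

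\begin{proposition}\label{p:energy}
Let $F,G\in1+H^2$ and $e_1,e_2\in L^2$ satisfy $G+e_2=\overline{F+e_1}+\rho\,(F+e_1)$ on $\R$. Then
\[
|(f-F)(\ii/2)|+|(g-G)(\ii/2)|\leq C\bigl(\|e_1\|+\|e_2/\tau\|\bigr),
\]
where $C$ depends only on the constant in \eqref{tau}.
\end{proposition}

\begin{proof}
Put $\varphi=f-F-e_1$ and $\psi=g-G-e_2$. Then $\psi=\bar\varphi+\rho\varphi$, and therefore
\[
|\psi|^2+\tau^2|\varphi|^2=2|\varphi|^2+2\Re(\rho\varphi^2)=2\Re(\varphi\psi).
\]
Let $X^2=\|\psi\|^2+\|\tau\varphi\|^2$ and $Y^2=\|e_1\|^2+\|e_2/\tau\|^2$. The functions $\varphi+e_1$ and $\psi+e_2$ are in $H^2$, so their product has integral zero. Thus
\[
X^2=-2\Re\int_\R(e_1\psi+e_2\varphi+e_1e_2)\,\dd k\leq2XY+Y^2,
\]
whence $X\leq3Y$. By \eqref{tau}, the $H^2$ functions $\frac{k}{k+\ii}(f-F)$ and $g-G$ have norm at most $CY$. Evaluation at $\ii/2$ is bounded on $H^2$, and the claim follows.
\end{proof}

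\section{Large-time asymptotics of the scalar problem}\label{sec:3}

Let $\xi$ vary in a compact interval $K$ contained in $(0,2)$ or in $(-\frac14,0)$, and let $t$ be large. All estimates below are uniform in $\xi\in K$. We have
\[
\theta'(k)=\xi-\frac{2-8k^2}{(1+4k^2)^2},\qquad\theta''(k)=\frac{16k(3-4k^2)}{(1+4k^2)^3}.
\]
The real zeros of $\theta'$ are simple and form the set $\mathcal P=\{\pm\kappa_j\}$, where $j=0$ if $0<\xi<2$, and $j=0,1$ if $-\frac14<\xi<0$. Here
\begin{equation}\label{kappa}
\kappa_0=\Bigl(\frac{\sqrt{1+4\xi}-1-\xi}{4\xi}\Bigr)^{1/2},\qquad\kappa_1=\Bigl(-\frac{\sqrt{1+4\xi}+1+\xi}{4\xi}\Bigr)^{1/2}.
\end{equation}
The range of $j$ is the only difference between the two sectors. Set
\begin{equation}\label{hj}
k_j\coloneqq(-1)^j\kappa_j,\qquad\mu_j\coloneqq\mu(\kappa_j),\qquad h_j\coloneqq-\frac1{2\pi}\ln(1-|r(\mu_j)|^2).
\end{equation}
Since $\kappa_0^2<\frac34<\kappa_1^2$, we have $\theta''(k_j)>0$. Also $|\theta'|\geq cd$, where $d(k)\coloneqq\min\{1,\operatorname{dist}(k,\mathcal P)\}$. Let $\one_a$ and $\one_b$ be the indicator functions of $\Sigma_a=\{\theta'>0\}$ and $\Sigma_b=\{\theta'<0\}$. Both sets are symmetric, and $0\in\Sigma_b$.

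\subsection{Transformation of the scalar problem}

Define
\begin{equation}\label{delta}
L\coloneqq\one_b\ln\tau^2,\qquad\delta(k)\coloneqq\exp\Bigl\{\frac1{2\pi\ii}\int_\R\frac{L(s)}{s-k}\,\dd s\Bigr\},\quad k\in\CC_+.
\end{equation}
The function $L$ is even, nonpositive, and in $L^1\cap L^2$. Hence $\delta=\delta^\sharp$ is a bounded outer function and $\delta-1\in H^2$. Its modulus is $1$ on $\Sigma_a$ and $\tau$ on $\Sigma_b$.

Put $S\coloneqq\rho\bar\delta/\delta$. A pair of the form $(\Phi/\delta,\delta\Psi)$ satisfies the boundary relation \eqref{scalar} if and only if $\bar\Phi+S\Phi=|\delta|^2\Psi$. Solving this for $\Psi$ on $\Sigma_a$ and for $\Phi$ on $\Sigma_b$, we see that its solutions are exactly the pairs
\begin{equation}\label{w}
\Phi[w]\coloneqq w-\one_b\overline{Sw},\qquad\Psi[w]\coloneqq\bar w+\one_aSw,
\end{equation}
where $w$ is an arbitrary function on $\R$ (equal to $\Phi$ on $\Sigma_a$ and to $\bar\Psi$ on $\Sigma_b$). In view of Proposition \ref{p:energy}, our task is to choose $w$ so that both functions \eqref{w} are nearly analytic. We first record the behavior of $\delta$.

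\begin{proposition}\label{p:delta}
The function $\bar\delta/\delta$ is $C^8$ on $\R\setminus\mathcal P$, and $|(\bar\delta/\delta)^{(n)}|\leq Cd^{-n}$ for $n\leq8$. In the generic case it equals $-1$ at $k=0$. Near $k_j$,
\begin{equation}\label{delta-loc}
\arg\delta(k)=h_j\ln|k-k_j|+\chi_j+\ord(|k-k_j|^{3/4}),
\end{equation}
where
\begin{equation}\label{chi}
\chi_j\coloneqq-\frac1{2\pi}\int_\R\frac{L(s)+2\pi h_j\one_{(k_j-1,k_j)}(s)}{s-k_j}\,\dd s.
\end{equation}
\end{proposition}

\begin{proof}
On $\R$ we have $\arg\delta=\mathcal HL$, where $\mathcal Hv(k)\coloneqq-\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{v(s)}{s-k}\dd s$. The numerator in \eqref{chi} is Lipschitz near $k_j$ and vanishes at $k_j$. By Privalov's theorem its transform is H\"older continuous there, with any exponent less than $1$. The transform of $-2\pi h_j\one_{(k_j-1,k_j)}$ is $h_j\ln\bigl|\frac{k-k_j}{k-k_j+1}\bigr|$. This gives \eqref{delta-loc}.

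A function $v\in W^{1,2}(\R\setminus\mathcal P)$ is the sum of a function in $W^{1,2}(\R)$ and a compactly supported piecewise linear function with jumps only on $\mathcal P$. Hence $\mathcal Hv$ is continuous off $\mathcal P$ and is $\ord(\ln(2/d))$. Moreover,
\[
(\mathcal Hv)'=\mathcal H(v')+\frac1{2\pi}\sum_{p\in\mathcal P}\frac{v(p+0)-v(p-0)}{k-p}\quad\text{off }\mathcal P.
\]
If $\tau(0)>0$, then $L\in W^{9,2}(\R\setminus\mathcal P)$, and iterating this formula gives the bounds on the derivatives.

In the generic case $\tau^2$ has a zero of order exactly two at $0$, by \eqref{tau}. So $L_1\coloneqq L-\ln\frac{k^2}{1+k^2}$ belongs to $W^{9,2}(\R\setminus\mathcal P)$ by \eqref{reg}. Factoring the outer function $\frac k{k+\ii}$ out of $\delta$, we get $\bar\delta/\delta=\frac{k+\ii}{k-\ii}\,\eul^{-2\ii\mathcal HL_1}$. The bounds follow as before, and $\mathcal HL_1(0)=0$ because $L_1$ is even.
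\end{proof}

\subsection{Construction of $w$}

\subsubsection{One stationary point}
We first solve the boundary relation with $\rho$ replaced by $q\eul^{\ii\lambda^2/2}$, where $|q|<1$. Let $P_\nu(s)\coloneqq\eul^{s^2/4}D_\nu(s)$, where $D_\nu$ is the parabolic cylinder function. It is entire, $P_\nu^*=P_{\bar\nu}$, and \cite[\S\S12.2, 12.9]{NIST}
\begin{align}
P_\nu(s)&=s^\nu\bigl(1+\ord(s^{-2})\bigr),\qquad s\to\infty,\quad|\arg s|<\tfrac{3\pi}4,\label{P-as}\\
P_\nu(s)&=\eul^{\ii\pi\nu}P_\nu(-s)+\frac{\sqrt{2\pi}\,\eul^{\ii\pi(\nu+1)/2}}{\Gamma(-\nu)}\,\eul^{s^2/2}P_{-\nu-1}(-\ii s),\label{P-con}
\end{align}
the first formula being uniform in closed subsectors and for bounded $\nu$. Set $\omega=\eul^{\ii\pi/4}$ and
\begin{equation}\label{beta}
h\coloneqq-\frac1{2\pi}\ln(1-|q|^2),\qquad\beta=\beta(q)\coloneqq-\frac{\omega\,\bar q\,\eul^{\pi h/2}\,\Gamma(1+\ii h)}{\sqrt{2\pi}}.
\end{equation}
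Since $|\Gamma(1+\ii h)|^2=\pi h/\sinh\pi h$, we have $|\beta|^2=h$. Define
\begin{align*}
U(\lambda)&\coloneqq\eul^{\pi h/4}\bigl(P_{-\ii h}(\bar\omega\lambda)+\bar\omega\beta P_{-\ii h-1}(\bar\omega\lambda)\bigr),\\
V(\lambda)&\coloneqq\eul^{-3\pi h/4}\bigl(P_{\ii h}(-\omega\lambda)-\omega\bar\beta P_{\ii h-1}(-\omega\lambda)\bigr).
\end{align*}
Apply \eqref{P-con}, with $s=\omega\lambda$ and $\nu=\ii h,\ \ii h-1$, to the two terms of $U^*$. By \eqref{beta}, this gives
\begin{equation}\label{UV}
U^*-V=\frac{\sqrt{2\pi}\,\eul^{-\pi h/4}}{\Gamma(1-\ii h)}\,\eul^{\ii\lambda^2/2}\bigl(hP_{-\ii h-1}(\bar\omega\lambda)+\omega\bar\beta P_{-\ii h}(\bar\omega\lambda)\bigr)=-q\eul^{\ii\lambda^2/2}U,
\end{equation}
which on $\R$ is the required relation. The role of $\delta$ is now played by $\lambda^{\ii h}$. By \eqref{P-as},
\begin{equation}\label{model-as}
\begin{aligned}
\Phi^q&\coloneqq\lambda^{\ii h}U=1+\beta/\lambda+\ord(\lambda^{-2}),&\quad-\tfrac\pi2&<\arg\lambda<\pi,\\
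\Psi^q&\coloneqq\lambda^{-\ii h}V=1+\bar\beta/\lambda+\ord(\lambda^{-2}),&0&<\arg\lambda<\tfrac{3\pi}2.
\end{aligned}
\end{equation}
Both functions belong to $H^\infty$. Indeed, \eqref{UV} bounds $V$ for $0\leq\arg\lambda\leq\frac\pi4$, and its consequence $(1-|q|^2)U=V^*-\bar q\eul^{-\ii\lambda^2/2}V$ bounds $U$ for $\frac{3\pi}4\leq\arg\lambda\leq\pi$.

Let $w^q$ be equal to $\Phi^q$ for $\lambda>0$ and to $\overline{\Psi^q}$ for $\lambda<0$. As in \eqref{w}, we have on $\R$
\begin{equation}\label{model-w}
\Phi^q=w^q-\one_{\lambda<0}\overline{S^qw^q},\qquad\Psi^q=\overline{w^q}+\one_{\lambda>0}S^qw^q,\qquad S^q\coloneqq q|\lambda|^{-2\ii h}\eul^{\ii\lambda^2/2}.
\end{equation}
By \eqref{model-as} and Cauchy's inequalities,
\begin{equation}\label{w-est}
|w^q-1|\leq\frac C{1+|\lambda|},\qquad|\partial_\lambda^nw^q|\leq\frac C{|\lambda|^n},\quad n\leq8.
\end{equation}
All these estimates are uniform for $q$ in compact subsets of the unit disk.

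\subsubsection{Superposition}
For $p=k_j$, let $w_p,S_p,\Phi_p,\Psi_p,\one_{a,p},\one_{b,p}$ be the functions of $k$ obtained from $w^q,S^q,\Phi^q,\Psi^q,\one_{\lambda>0},\one_{\lambda<0}$ by substituting
\begin{equation}\label{scale}
\lambda=\lambda_j(k)\coloneqq\sqrt{2t\theta''(k_j)}\,(k-k_j),\qquad q=q_j\coloneqq\rho(k_j)\,\eul^{-2\ii\chi_j}\bigl(2t\theta''(k_j)\bigr)^{\ii h_j}.
\end{equation}
Here $|q_j|=|r(\mu_j)|\leq1-c$, so that $h=h_j$. The value $q_j$ is chosen to make
\begin{equation}\label{Sp}
S_p=\rho(p)\,\eul^{-2\ii\chi_j}|k-p|^{-2\ii h_j}\eul^{\ii t\theta''(p)(k-p)^2}
\end{equation}
the leading part of $S$ near $p$. For $p=-k_j$, define the six functions by applying $\sharp$ to those for $k_j$. We now take
\begin{equation}\label{ansatz}
w\coloneqq1+\sum_{p\in\mathcal P}(w_p-1).
\end{equation}
Then $w$ is bounded, $w-1\in L^2$, and $w^\sharp=w$. Comparing \eqref{w} with \eqref{model-w}, we obtain
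\begin{equation}\label{split}
\Phi[w]=1+\sum_p(\Phi_p-1)-\overline{E_b},\qquad\Psi[w]=1+\sum_p(\Psi_p-1)+E_a,
\end{equation}
where the sums belong to $H^\infty$ and
\[
E_a\coloneqq\one_aSw-\sum_p\one_{a,p}S_pw_p,\qquad E_b\coloneqq\one_bSw-\sum_p\one_{b,p}S_pw_p.
\]

\subsection{Estimate of the remainders}

Call a bounded function $E$ on $\R$, depending on $t$, \emph{negligible} if there is $E^+\in H^\infty$ such that
\[
\|(E-E^+)/\tau\|+|E^+(\ii/2)|=\osmall(t^{-1/2}).
\]
We shall cut the line at distance $\ell\coloneqq t^{-0.43}$ from the stationary points. This exponent makes both $t\ell^{7/2}=t^{-0.505}$ and $t^{-7}\ell^{-15}=t^{-0.55}$ of order $\osmall(t^{-1/2})$. Away from the stationary points we use the following form of the principle of non-stationary phase.

\begin{proposition}\label{p:phase}
Let $A\in C^8(\R)$ satisfy $|A|\leq C$, and let $\phi$ be real and smooth. Suppose that $\phi'\geq c\ell$ and $|\phi''|,\dots,|\phi^{(9)}|\leq C$ on the support of $A$, and that $\|A^{(n)}/\phi'\|\leq C\ell^{-n-1}$ for $0\leq n\leq8$. Then $E=A\eul^{\ii t\phi}$ is negligible.
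\end{proposition}

\begin{proof}
Let $\hat E(s)=\int E\eul^{\ii sk}\dd k$. We claim that
\begin{equation}\label{Fourier}
\|(1+s)\hat E\|_{L^2(0,\infty)}\leq Ct^{-7}\ell^{-15}.
\end{equation}
We may assume that $A$ has compact support: smooth cutoffs at $|k|\sim N$ preserve the hypotheses uniformly in $N\geq1$, and \eqref{Fourier} survives the distributional limit $N\to\infty$. For $s\geq0$, eight integrations by parts express $\hat E(s)$ as a finite sum of terms
\[
\int_\R\frac{B(k)\eul^{\ii sk}\,\dd k}{(t\phi'+s)^{8+m}}=\int_0^\infty\frac{v^{7+m}\eul^{-vs}}{(7+m)!}\int_\R B\,\eul^{-vt\phi'}\eul^{\ii sk}\,\dd k\,\dd v,
\]
where $B$ does not depend on $s$, $|B|\leq Ct^m|A^{(n)}|$, and $m+n\leq8$. Now $(1+s)\eul^{-vs}\leq1+v^{-1}$, and $\eul^{-vt\phi'}\leq2(vt\phi')^{-1}\eul^{-cvt\ell/2}$ on the support of $A$. By Minkowski's inequality and Plancherel's theorem, each term contributes to \eqref{Fourier} at most
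\[
Ct^{m-1}\ell^{-n-1}\int_0^\infty v^{6+m}(1+v^{-1})\eul^{-cvt\ell/2}\,\dd v\leq C(t\ell)^{-7}\ell^{-m-n}.
\]
This proves the claim.

Thus $e_0(k)\coloneqq\frac1{2\pi}\int_0^\infty\hat E(s)\eul^{-\ii sk}\dd s$ has norm $\osmall(t^{-1/2})$ in $W^{1,2}(\R)$. The function $E-e_0$ is bounded and its transform vanishes for $s>0$, so it lies in $H^\infty$. Put $E^+\coloneqq E-e_0+e_0(0)\frac{\ii}{k+\ii}$; then $\|E^+\|_\infty\leq C$. Since $E-E^+$ vanishes at $0$, Hardy's inequality and \eqref{tau} give $\|(E-E^+)/\tau\|=\osmall(t^{-1/2})$.

To make $E^+(\ii/2)$ small as well, apply this construction to the phase $\phi-c\ell k/2$, which satisfies the same hypotheses with other constants, and multiply the result by $\eul^{\ii ct\ell k/2}$. This factor is in $H^\infty$, is unimodular on $\R$, and equals $\eul^{-ct\ell/4}$ at $\ii/2$.
\end{proof}

\begin{proposition}\label{p:neg}
The functions $E_a$ and $\overline{E_b}$ are negligible.
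\end{proposition}

\begin{proof}
Fix a real $\eta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\eta_p(k)=\eta((k-p)/\ell)$. On the support of $\eta_p$ we have $\one_a=\one_{a,p}$, so
\begin{equation}\label{three}
E_a=\sum_p\eta_p\one_a(Sw-S_pw_p)+\Bigl(1-\sum_p\eta_p\Bigr)\one_aSw-\sum_p(1-\eta_p)\one_{a,p}S_pw_p.
\end{equation}

On the same support, $\tau\geq c$, and $w-w_p=\ord(t^{-1/2})$ by \eqref{w-est}. Taylor's formula, \eqref{delta-loc}, \eqref{Sp}, and the symmetry $S^\sharp=S$ give $S-S_p=\ord(\ell^{3/4}+t\ell^3)=\ord(t\ell^3)$ there. Hence the first sum in \eqref{three}, divided by $\tau$, has norm $\ord(t\ell^{7/2})$. It is negligible, with $E^+=0$.

Every other term has the form $A\eul^{\ii t\phi}$ and satisfies the hypotheses of Proposition \ref{p:phase}. In the middle term, $\phi=2\theta$, so $\phi'\geq c\ell$ on the support of $A$; and $\|A^{(n)}\|\leq C\ell^{-n}$ by \eqref{reg}, \eqref{w-est}, and Proposition \ref{p:delta}. In a term of the last sum, $\phi=\theta''(p)(k-p)^2$, so $\phi'\geq c|k-p|\geq c\ell$ on the support of $A$; and $|A^{(n)}|\leq C\ell^{-n}$ by \eqref{w-est} and \eqref{Sp}, whence $\|A^{(n)}/\phi'\|\leq C\ell^{-n-1/2}$.

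For $E_b$ the same phases are decreasing on the corresponding supports. Complex conjugation makes them increasing, so the same proof applies to $\overline{E_b}$.
\end{proof}

\subsection{From $w$ back to $f$ and $g$}

Replace $\overline{E_b}$ and $E_a$ in \eqref{split} by $(\overline{E_b})^+$ and $E_a^+$, and call the resulting $H^\infty$ functions $\Phi$ and $\Psi$. Put
\[
F\coloneqq\Phi/\delta,\qquad G\coloneqq\delta\Psi,\qquad e_1\coloneqq(\Phi[w]-\Phi)/\delta,\qquad e_2\coloneqq\delta\,(\Psi[w]-\Psi).
\]
By \eqref{w}, the pair $(F+e_1,G+e_2)$ satisfies the boundary relation. Since $\tau\leq|\delta|\leq1$, Proposition \ref{p:neg} gives $\|e_1\|+\|e_2/\tau\|=\osmall(t^{-1/2})$.

To see that $F,G\in1+H^2$, it suffices by Smirnov's theorem to check that $\Phi[w]/\delta-1$ and $\delta\Psi[w]-1$ are in $L^2$. As $w-1$, $\delta-1$, and $S$ are in $L^2$, the only question is the behavior of $\Phi[w]/\delta$ at $k=0$ in the generic case. In that case $\rho(0)=-1$, so $S(0)=1$ by Proposition \ref{p:delta}; and $w(0)$ is real because $w^\sharp=w$. Hence $\Phi[w]$, which is $C^1$ near $0$, vanishes at $0$, and $\Phi[w]/\delta$ is bounded there by \eqref{tau}.

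Proposition \ref{p:energy} therefore applies. We evaluate $\Phi$ and $\Psi$ at $\ii/2$ by \eqref{model-as}, noting that $k_j$ and $-k_j$ give complex conjugate contributions. The result is
\begin{equation}\label{fg-as}
\begin{aligned}
f(\ii/2)&=\delta(\ii/2)^{-1}\Bigl(1+2\sum_j\Re\frac{\beta(q_j)}{\lambda_j(\ii/2)}\Bigr)+\osmall(t^{-1/2}),\\
g(\ii/2)&=\delta(\ii/2)\Bigl(1+2\sum_j\Re\frac{\overline{\beta(q_j)}}{\lambda_j(\ii/2)}\Bigr)+\osmall(t^{-1/2}).
\end{aligned}
\end{equation}

\subsection{Large-time asymptotics of $u$}

Multiplying the two formulas \eqref{fg-as} gives
\[
(fg)(\ii/2)=1-\sum_j\frac{16k_j\Re\beta(q_j)}{(1+4k_j^2)\sqrt{2t\theta''(k_j)}}+\osmall(t^{-1/2}).
\]
By \eqref{beta} and \eqref{scale}, for $\rho=\rho_\pm$ we have $\beta(q_j)=(-1)^jz(k_j)^{\pm1}\beta_j$, where
\begin{equation}\label{betaj}
\beta_j\coloneqq-\frac{\omega\,\eul^{\pi h_j/2}\,\Gamma(1+\ii h_j)}{\sqrt{2\pi}}\,r\bigl((-1)^j\mu_j\bigr)\,\eul^{2\ii\chi_j}\bigl(2t\theta''(k_j)\bigr)^{-\ii h_j}\eul^{-2\ii t\theta(k_j)}.
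\end{equation}
Here we used $r(\mu(k_1))=r(1/\mu_1)=-r(-\mu_1)$. The mean of $z(k_j)$ and $z(k_j)^{-1}$ is $(1+4\kappa_j^2)^{-1/2}$. So \eqref{rec} and the formula for $\theta''$ yield
\begin{align}
\hat u(y,t)&=-\sum_j\Bigl(\frac{8\kappa_j}{t|3-4\kappa_j^2|}\Bigr)^{1/2}\Re\beta_j+\osmall(t^{-1/2})\notag\\
&=\sum_j\frac{C_1^{(j)}(\xi)}{\sqrt t}\cos\bigl\{C_2^{(j)}(\xi)t+C_3^{(j)}(\xi)\ln t+C_4^{(j)}(\xi)\bigr\}+\osmall(t^{-1/2}).\label{u-y}
\end{align}
Since $|\beta_j|^2=h_j$ and $\Gamma(1+\ii h)=\ii h\Gamma(\ii h)$, the coefficients are
\begin{subequations}\label{C}
\begin{align}
C_1^{(j)}&=-\Bigl(\frac{8h_j\kappa_j}{|3-4\kappa_j^2|}\Bigr)^{1/2},\qquad C_2^{(j)}=-2\theta(k_j)=\frac{(-1)^j32\kappa_j^3}{(1+4\kappa_j^2)^2},\qquad C_3^{(j)}=-h_j,\\
C_4^{(j)}&=\frac{3\pi}4+2\chi_j-h_j\ln\frac{32\kappa_j|3-4\kappa_j^2|}{(1+4\kappa_j^2)^3}-\arg\bigl(-\bar r((-1)^j\mu_j)\bigr)+\arg\Gamma(\ii h_j).
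\end{align}
\end{subequations}
A term with $h_j=0$ is understood to be zero.

It remains to return to the variable $x$. By \eqref{rec} and \eqref{fg-as},
\begin{equation}\label{x-y}
x=y+y_0(\xi)+\ord(t^{-1/2}),\qquad y_0\coloneqq2\ln\delta(\ii/2)=\frac2\pi\int_\R\frac{L(s)}{1+4s^2}\,\dd s.
\end{equation}
Let $\xi'=x/t$ range over a compact subset of the interior of $K$. Since $x$ increases with $y$, formula \eqref{x-y} at the endpoints of $K$ shows that $\xi\in K$ for large $t$. As $y_0$ is continuous, it follows that $t(\xi'-\xi)=y_0(\xi')+\osmall(1)$. Because $\theta'(k_j)=0$, the derivative of $C_2^{(j)}$ with respect to $\xi$ is $-2k_j$. Thus
\[
C_2^{(j)}(\xi)\,t=C_2^{(j)}(\xi')\,t+2k_j(\xi')y_0(\xi')+\osmall(1).
\]
Further, $h_j$ is Lipschitz in $\xi$, so $t^{-\ii h_j(\xi)}=t^{-\ii h_j(\xi')}+\osmall(1)$. The remaining factors in \eqref{betaj} and in the first line of \eqref{u-y} are independent of $t$ and continuous on $K$, also at the zeros of $r$. Consequently $\tilde u(x,t)$ is given by \eqref{u-y} with $\xi$ replaced by $x/t$ and $C_4^{(j)}$ replaced by
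\begin{equation}\label{C4}
\tilde C_4^{(j)}\coloneqq C_4^{(j)}+2(-1)^j\kappa_jy_0.
\end{equation}
Since $u(x,t)=1+\tilde u(x-t,t)$ and $K$ is arbitrary, we have proved the two theorems of \cite{BKS2}.

\begin{theorem}[first oscillatory region]\label{th1}
Let $u$ be a solitonless solution of \eqref{mCH} in the setting of Section \ref{sec:2}, and let $\zeta=x/t$. For every $\varepsilon>0$, as $t\to+\infty$,
\[
u(x,t)=1+\frac{C_1^{(0)}}{\sqrt t}\cos\bigl\{C_2^{(0)}t+C_3^{(0)}\ln t+\tilde C_4^{(0)}\bigr\}+\osmall(t^{-1/2})
\]
uniformly for $1+\varepsilon<\zeta<3-\varepsilon$. The coefficients are given by \eqref{C} and \eqref{C4}, together with \eqref{kappa}--\eqref{delta}, \eqref{chi}, and \eqref{x-y}, where $\xi=\zeta-1$ and $\Sigma_b=(-\kappa_0,\kappa_0)$.
\end{theorem}

\begin{theorem}[second oscillatory region]\label{th2}
Under the same assumptions,
\[
u(x,t)=1+\sum_{j=0,1}\frac{C_1^{(j)}}{\sqrt t}\cos\bigl\{C_2^{(j)}t+C_3^{(j)}\ln t+\tilde C_4^{(j)}\bigr\}+\osmall(t^{-1/2})
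\]
uniformly for $\frac34+\varepsilon<\zeta<1-\varepsilon$. The coefficients are given by the same formulas, where $\xi=\zeta-1$ and now $\Sigma_b=(-\infty,-\kappa_1)\cup(-\kappa_0,\kappa_0)\cup(\kappa_1,+\infty)$.
\end{theorem}

\begin{remark}
The constant phases are written in \cite{BKS2} in terms of $\mu$, and they agree with ours. The function called $\delta$ there is our $\delta(k(\mu))$, as one sees by passing in \eqref{delta} to the two preimages of $s$. The function $\chi(\mu)$ used there is determined by
\[
\delta=\Bigl(\frac{k-\kappa_0}{k+\kappa_0}\Bigr)^{\ii h_0}\Bigl(\frac{\kappa_1+k}{\kappa_1-k}\Bigr)^{\ii h_1}\eul^{\chi(\mu)}.
\]
Comparison with \eqref{delta-loc} shows that the second and third terms of $C_4^{(j)}$ add up to
\[
-2\ii\chi\bigl((-1)^j\mu_j\bigr)-h_j\ln\frac{128\kappa_j^3|3-4\kappa_j^2|}{(1+4\kappa_j^2)^3}+2h_{1-j}\ln\frac{\kappa_1+\kappa_0}{\kappa_1-\kappa_0},
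\]
as in \cite{BKS2}; in the first region the factor and the term containing $h_1$ are omitted. Likewise, $\frac{\dd k}{1+4k^2}=\frac{\dd\mu}{1+\mu^2}$ turns the shift in \eqref{C4} into $\frac{4(-1)^j\kappa_j}{\pi}\int\frac{\ln(1-|r(\mu)|^2)}{1+\mu^2}\dd\mu$, the integral being taken over those $\mu>0$ for which $k(\mu)\in\Sigma_b$.
\end{remark}

\begin{remark}
For $\zeta>3$ and for $\zeta<\frac34$ the set $\mathcal P$ is empty. The same argument with $w=1$ and $\ell=1$ (and $\delta=1$ if $\zeta>3$) gives $u=1+\ord(t^{-7})$, locally uniformly in $\zeta$. If all derivatives of $R$ are in $L^2$, further integrations by parts give decay faster than any power of $t$.
\end{remark}

\end{document}
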